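\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fp}{\mathbf{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\trd}{\mathrm{tr.deg}}
\newcommand{\inv}{^{-1}}
\newcommand{\subs}{\subseteq}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Uniformisation of simple weakly special varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Zilber's Trichotomy for special coverings to a uniformisation theorem for simple weakly special sets, and determine exactly which combinatorial geometries occur. The examples which show that the result is sharp disprove his Schanuel-type conjecture for special coverings and his conjecture that weakly special sets are fibres of special ones.
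\end{abstract}

\section{Introduction}

\bpk
In \cite{Z} Zilber attaches to a {\em special covering} $\Fp:\U\to\X$ a family of {\em weakly special} subvarieties of the powers of $\X$ (see \ref{setting} and \ref{def}). His main theorem (\cite{Z}, 4.11, 4.14 and 5.17) says that these form a Zariski structure, and that the geometry of a simple weakly special set is trivial, linear or algebro-geometric. In the last case the set is a curve over which $\Fp$ is algebraic. In the two transcendental cases the theorem gives only the combinatorial type. We describe the set, and all weakly special subsets of its powers, in these cases too.

Throughout, $Y\subs\X^n$ is a simple weakly special set, $d=\dim Y$, and $T$ is an irreducible component of $\Fp\inv(Y)$. A holomorphic map is {\em algebraic} if its graph has the same dimension as its Zariski closure.

Suppose a cofinite subset $Y_0\subs Y$ is identified with a subset of a quotient $\pi:\Omega\to\Omega/\Pi$. We say that the weakly special sets are {\em parametrised} by a class of maps $\Omega^r\to\Omega$, $r\ge0$, if their non-empty traces on $Y_0^k$ are, up to the order of coordinates, exactly the non-empty sets $\pi(A)\cap Y_0^k$, where $A$ is the graph of a map $\Omega^r\to\Omega^{k-r}$ with components in the class. Nothing is lost in passing to $Y_0$, since a weakly special subset of $Y^k$ which misses $Y_0^k$ has a constant coordinate.
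\epk

\bpk {\bf Theorem A.} {\em If $\Fp|_T$ is algebraic, then $d=1$ and all irreducible subvarieties of the powers of $Y$ are weakly special.

Otherwise there are a simply connected complex manifold $\Omega$ and groups $\Pi\le H\le\Aut(\Omega)$, with $\Pi$ properly discontinuous and commensurated by $H$, such that a cofinite subset $Y_0$ of $Y$ is biholomorphic to a cofinite subset of $\Omega/\Pi$ and exactly one of the following holds.
\begin{itemize}
\item[\rm(T)] The weakly special sets are parametrised by the constants and the maps $z\mapsto h(z_i)$, $h\in H$.
\item[\rm(L)] $\Omega=\C^d$ and $H=D^\times\ltimes\C^d$, for a division algebra $D\subs\mathrm{End}_\C(\C^d)$ with $[D:\Q]\le2d$. The weakly special sets are parametrised by the maps $z\mapsto c+\sum a_iz_i$, with $c\in\C^d$ and $a_i\in D$.

The translations in $\Pi$ form a subgroup $\Lambda$ of finite index, and $G=\C^d/\Lambda$ is an algebraic group, with an algebraic quotient map $q:G\to\Omega/\Pi$. On a non-empty open subset of $T$,
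$$\Fp=q\circ\phi\circ\alpha,$$
where $\phi:G_1\to G$ is a non-algebraic holomorphic covering homomorphism of commutative algebraic groups and $\alpha$ is an algebraic local biholomorphism into $G_1$.
\end{itemize}}

\medskip
{\bf Theorem B.} {\em Every finite-dimensional division algebra over $\Q$ occurs in {\rm(L)}, with $Y=\X$ an abelian variety and $\U=(\C^\times)^d$.}

\medskip
So the geometries of simple weakly special sets are precisely the trivial geometry, the projective geometries over finite-dimensional division algebras over $\Q$, and the geometry of an algebraically closed field of characteristic $0$.

In \cite{Z}, 2.22, the trivial type is described informally as a homogeneous space of a countable group. This is false in general, and true for unramified coverings by bounded domains.

\medskip
{\bf Theorem C.} {\em {\rm(i)} There is a special covering for which $\X$ is a simple surface of type {\rm(T)} and $H$ is uncountable.

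{\rm(ii)} If $\U$ is bounded and the covering group acts freely, then $Y$ is of type {\rm(T)} and $H$ is countable.

{\rm(iii)} Suppose in {\rm(ii)} that $\X$ is projective or $d=1$. Then either $[H:\Pi]<\infty$, or $\Omega$ is a bounded symmetric domain and $\Pi$ is an arithmetic lattice.}

\medskip
In section \ref{conj} we show that Conjectures A, B, AB, Z-P and D of \cite{Z} all fail for general special coverings. This has no bearing on their classical cases.
\epk

\bpk {\bf Earlier work.}
For Shimura varieties the weakly special sets were identified by Ullmo and Yafaev \cite{UY}. Fuchsian groups, and geometric structures modelled on homogeneous spaces, are treated by differential algebra in \cite{CFN} and \cite{BCFN}. Those methods use an algebraic group containing the covering group and a differential equation for $\Fp$. Neither is assumed here.

In the linear case Hrushovski's group configuration gives a group in finite correspondence with $Y$. Pillay and Scanlon (\cite{PS}, Proposition 5.1) showed that a non-trivial strongly minimal compact complex manifold is itself a curve or a torus. Correspondences on trivial ones were studied by Moosa and Pillay \cite{MP}. Castle \cite{Ca} proved the Trichotomy for all strongly minimal structures interpretable in $\C$. We take from these works the principle that ramification is a codimension one phenomenon, and so is excluded on a simple set with $d\ge2$.

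Our proof uses neither the classification of Zariski geometries \cite{HZ} nor the group configuration. They are replaced by Lemma \ref{rigid}, a local analogue of the rigidity lemma from the theory of abelian varieties. The group $G_1$ comes from the complex version \cite{BVO} of a theorem of Hrushovski and Pillay \cite{HP}. Given Theorem A, part (iii) of Theorem C is an application of theorems of Nadel, Frankel and Margulis. We have not been able to decide whether $H$ is countable in case (T) whenever $\X$ is projective.
\epk

\section{Special coverings and definable sets}

\bpk\label{setting} {\bf The setting} (\cite{Z}, 3.1 and 3.7).
A special covering is a holomorphic surjection $\Fp:\U\to\X$, from an open subset of $\C^m$ to a smooth algebraic variety, whose fibres are the orbits of a properly discontinuous group $\Gamma$ of biholomorphisms. Thus $\X=\U/\Gamma$ as a complex space. It comes with a semi-algebraic fundamental domain $\V$, which meets each orbit once and lies in the closure of its interior. Each $\gamma\in\Gamma$ is semi-algebraic on $\overline\V$, and
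$$\Delta=\{\gamma\in\Gamma:\gamma\overline\V\cap\overline\V\ne\emptyset\}$$
is finite. As usual, the translates of a fundamental domain are understood to form a locally finite family. Hence the interior $N$ of $\Delta\V$ is a semi-algebraic neighbourhood of $\V$, and each $\gamma$ is semi-algebraic on every translate of $N$.
\epk

\bpk\label{def} {\bf Definition.}
A constructible set $E\subs\X^n$ is {\bf definable} if $\Fp\inv(E)\cap\V^n$, or equivalently $\Fp\inv(E)\cap N^n$, is semi-algebraic. It is {\bf weakly special} if it is also closed and irreducible. An infinite weakly special set is {\bf simple} if its proper weakly special subsets are points.

Points and diagonals are definable. Since $\Fp|_\V$ is bijective, definable sets are closed under Boolean operations, products and coordinate projections. Apart from the assertion on singular loci, the next lemma is contained in \cite{Z}, sections 4 and 5.
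\epk

\bpk\label{basic} {\bf Lemma.} {\em {\rm(i)} The closure of a definable set is definable. So are the singular locus and the irreducible components of a closed definable set.

{\rm(ii)} If $S\subs\X^n$ is weakly special, then $\Gamma^n$ permutes the irreducible components of $\Fp\inv(S)$ transitively, and the Zariski closure of each has dimension $\dim S$.}

{\bf Proof.} (i) As $\Fp$ is open, $\Fp\inv$ commutes with metric closure, and the closure can be computed in $N^n$.

Let $E$ be closed and definable. The stabiliser $K$ of a point $u\in\V^n$ is one of finitely many subsets of $\Delta^n$, and depends semi-algebraically on $u$. The power sums
$$\sigma_K(v)=\Big(\sum_{\gamma\in K}(\gamma v)^\nu\Big)_{|\nu|\le|K|}$$
generate the multisymmetric polynomials in the points $\gamma v$. So $\sigma_K$ embeds the germ of $\U^n/K$ at $u$, which is the germ of $\X^n$ at $\Fp(u)$. Hence $E$ is smooth at $\Fp(u)$ if and only if, for all small balls $B$ about $u$, the set $\sigma_K(\Fp\inv(E)\cap B)$ is a $C^1$-submanifold at $\sigma_K(u)$. This is a semi-algebraic condition on $u$.

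The connected components of $E^{\rm reg}$ pull back to open and closed subsets of the semi-algebraic set $\Fp\inv(E^{\rm reg})\cap\V^n$. So they are definable, and so are their closures.

(ii) The translates of a component of maximal dimension form a closed invariant analytic set. Its image is analytic of dimension $\dim S$, so is $S$. Near a general point each component is a semi-algebraic complex submanifold, and the Zariski closure of such a submanifold has the same dimension (\cite{Z}, 5.4). $\Box$
\epk

\bpk\label{div}
By \ref{basic}, a definable subset of the simple set $Y$ is finite or cofinite. Applying this to the fibres of $Y^k\to Y^{k-1}$, we see by induction that {\em the dimension of a definable subset of $Y^k$ is a multiple of $d$}. In particular, let $S\subs Y^k$ be weakly special and let $I$ be a maximal set of coordinates for which $S\to Y^I$ is dominant. Then this map is generically finite.
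\epk

\bpk\label{alg} {\bf Lemma.} {\em If $\Fp|_T$ is algebraic, then all constructible subsets of the powers of $Y$ are definable, and $d=1$.}

{\bf Proof.} The semi-algebraic analytic set $\Fp\inv(Y)\cap N^n$ has finitely many irreducible components. Each lies in some $\gamma T$, where $\Fp=\Fp\circ\gamma\inv$ is algebraic. So, off a nowhere dense semi-algebraic subset, $\Fp$ is a continuous branch of a finite-valued semi-algebraic map, and is therefore semi-algebraic. By continuity it is semi-algebraic on all of $\Fp\inv(Y)\cap N^n$. This gives the first assertion, and simplicity gives the second. $\Box$
\epk

\section{Correspondences on a simple set}

In this section and the next we assume that $\Fp|_T$ is not algebraic.

\bpk {\bf Definition.} A {\bf correspondence} is a weakly special $R\subs Y^2$ of dimension $d$ which dominates both factors. By \ref{div}, its projections have finite fibres and its singular locus is finite.
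\epk

\bpk\label{unif} {\bf Proposition.} {\em There are a simply connected complex manifold $\Omega$, a finitely generated properly discontinuous group $\Pi\le\Aut(\Omega)$, and an identification of a smooth cofinite subset $Y_0\subs Y$ with a cofinite subset of $\Omega/\Pi$, with the following properties. The quotient map $\pi$ is unramified on $\Omega_0=\pi\inv(Y_0)$. For every correspondence $R$, each irreducible component of $\pi\inv(R)\subs\Omega_0^2$ is the trace of the graph of an automorphism of $\Omega$.

If $d\ge2$, then $Y_0=Y^{\rm reg}$ and $\Omega_0$ is its universal cover. If $d=1$, then either $\Omega=\C$ and $\Pi$ is infinite, or $\Omega$ is the upper half-plane $\HH$ and $\Pi$ is a lattice.}

{\bf Proof.} Since $\Pi^2$ will permute the components of $\pi\inv(R)$ transitively, it is enough to find one automorphism for each $R$.

\smallskip
{\em Case $d\ge2$.} Let $M$ be any smooth irreducible variety of dimension $d$, with universal cover $\tilde M$. Outside a compact set, $M$ is a finite disjoint union of collars $V\cong L\times(0,\infty)$, with $L$ compact and connected. Call a component $V'$ of the preimage of $V$ in $\tilde M$ a {\em puncture} if $V'\to V$ is finite and $V'$ becomes a complex manifold when one point is added at the end $\infty$. The extended complex structure is unique, by Riemann's extension theorem.

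Let $\hat M$ be $\tilde M$ with all these points added. It does not depend on the collars, because the tails of any two systems of collars are mutually cofinal. It is simply connected, as the added set is discrete. The group $\pi_1(M)$ acts on it properly discontinuously, and the quotient is $M$ with finitely many points added.

The manifold $\hat M$ is unchanged if $M$ is replaced by a connected finite \'etale cover. It is also unchanged if finitely many points are removed from $M$. Indeed this does not alter $\pi_1(M)$, and the points lost from $\tilde M$ are restored as punctures.

Put $Y_0=Y^{\rm reg}$, $\Omega=\hat Y_0$ and $\Pi=\pi_1(Y_0)$. Let $R$ be a correspondence. For $i=1,2$ let $Y_i$ be the set of points of $Y_0$ whose number of preimages under the $i$th projection equals the degree of that projection, and let $R_i\subs R$ be its preimage. The set $Y_i$ is definable and infinite, so cofinite. Thus $R_i$ is cofinite in $R$.

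By Zariski's Main Theorem, $R_i$ is open in an irreducible variety finite over $Y_i$. Since $Y_i$ is smooth, the number of points in a fibre of this finite map is at most its degree, with equality only where the map is \'etale. So $R_i\to Y_i$ is finite \'etale. The required automorphism is the composite
$$\Omega=\hat Y_1\cong\hat R_1=\widehat{R_1\cap R_2}=\hat R_2\cong\hat Y_2=\Omega.$$

\smallskip
{\em Case $d=1$.} Let $C\subs\X^l$ be a weakly special curve with smooth complete model $\bar C$. Let $T_C$ be the normalisation of a component of $\Fp\inv(C)$. By \ref{basic}(ii) it is an open subset of the smooth complete model $Z_C$ of an algebraic curve, and it is a Galois branched cover of the normalisation of $C$. There are finitely many branch values. Indeed, the set of $u\in\Fp\inv(C)\cap\V^l$ whose stabiliser acts non-trivially on the germ of $\Fp\inv(C)$ at $u$ is discrete and semi-algebraic.

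For $c\in\bar C$ let $e(c)\le\infty$ be the order of the local monodromy. If $e(c)<\infty$, the components of the preimage of a small punctured disc about $c$ are disjoint punctured discs in $Z_C$. Their embeddings extend over the centres, by Picard's theorem, and the centres are distinct. If the cover has finite degree, adding the centres gives a compact Riemann surface, and $\Fp$ is algebraic on $T_C$. So the degree is infinite for $C=Y$, and hence also when $C$ is a correspondence.

Let $R$ be a correspondence and $\rho:\bar R\to\bar Y$ one of its projections. It lifts to a finite morphism $\sigma:Z_R\to Z_Y$. Take $r\in\bar R$, and let $k$ be the ramification index of $\rho$ at $r$. A component lying over a punctured disc at $r$ covers a component lying over a punctured disc at $\rho(r)$, with some finite degree $k'$, and
$$k\,e(r)=k'\,e(\rho(r)).$$
So $e(r)$ and $e(\rho(r))$ are both finite or both infinite. In the finite case $k'$ is the ramification index of $\sigma$ at the centre of the component. There are infinitely many centres, so we can choose one with $k'=1$.

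Let $C^+$ be the orbifold obtained from $\bar C$ by deleting the points with $e=\infty$ and giving the others order $e$. We have shown that both projections $R^+\to Y^+$ are orbifold coverings. The orbifold $Y^+$ is of finite type, and it is covered with infinite degree by the Riemann surface formed by $T_Y$ and the centres. So its universal cover $\Omega$ is $\C$ or $\HH$, with deck group $\Pi$ as stated. Let $Y_0$ be the set of smooth points of $Y$ with $e=1$. The two projections identify the universal cover of $R^+$ with $\Omega$ in two ways, and this gives the automorphism. $\Box$
\epk

\bpk {\bf Definition.} $H$ is the set of automorphisms of $\Omega$ which arise in \ref{unif} from correspondences.
\epk

\bpk\label{H} {\bf Lemma.} {\em $H$ is a group which contains and commensurates $\Pi$. If $\Omega=\HH$, then $H$ is countable. If $\Omega=\C$, the linear parts of the elements of $H$ form a countable set.}

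{\bf Proof.} The diagonal gives $\Pi\subs H$. The transpose of a correspondence is a correspondence, and the composite of two correspondences is a definable set of dimension $d$. So $H$ is a group.

Let $h\in H$ arise from $R$. Choose $z\in\Omega_0$ at which the countably many elements of $\Pi h\Pi$ take distinct values, all in $\Omega_0$. The points $\pi(h\gamma z)$, $\gamma\in\Pi$, lie in one finite fibre of $R$. So there are finitely many cosets $\Pi h\gamma$, that is, $\Pi\cap h\inv\Pi h$ has finite index in $\Pi$.

As $\Pi$ is finitely generated, there are countably many homomorphisms from its subgroups of finite index to $\Pi$. If $\Omega=\HH$, such subgroups have trivial centraliser, so $h$ is determined by the homomorphism $\gamma\mapsto h\gamma h\inv$. If $\Omega=\C$, then $\Pi$ has a translation subgroup $\Lambda\ne0$ of finite index, and the linear part of $h$ preserves $\Q\Lambda$. $\Box$
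\epk

\section{The geometry of a simple set}

\bpk\label{adm} {\bf Definition.} A holomorphic germ $f:(\Omega_0^k,a)\to\Omega_0^l$ is {\bf admissible} if there is a holomorphic germ $f':(\Omega_0^k,a)\to\Omega_0^{l'}$ such that $\pi$ maps the graph of $(f,f')$ onto the germ of a definable set.

Constants and projections are admissible. Tuples, composites and inverses of admissible germs are admissible: one keeps the intermediate values among the auxiliary coordinates $f'$. An admissible germ is admissible at all nearby points. We shall also use the following consequences of \ref{basic} and \ref{unif}.
\begin{itemize}
\item[(a)] If $f$ and $g$ are admissible, the analytic germ $\{f=g\}$ is isomorphic to the germ of a definable subset of a power of $Y$. So its dimension is a multiple of $d$, and so is that of its singular locus.
\item[(b)] The graph of an admissible germ on $\Omega_0^k$ lies over a weakly special set of dimension $kd$. In particular, a non-constant admissible germ from $\Omega_0$ to $\Omega_0$ extends to an element of $H$.
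\item[(c)] Each $h\in H$ is admissible outside a closed discrete subset of $\Omega$, since a correspondence has finitely many singular points.
\end{itemize}
\epk

\bpk\label{rigid} {\bf Lemma} (rigidity). {\em Let $f(w,z)$ be an admissible germ at $(a,o)\in\Omega_0^k\times\Omega_0$ with values in $\Omega_0$. If $f(w,o)$ does not depend on $w$, then neither does $f(w,z)$.}

{\bf Proof.} Let $d=1$. Each $f(w,\cdot)$ is constant or is the germ of an element of $H$, and its value at $o$ is fixed. By \ref{H} there are countably many such germs. So for each $z$ the holomorphic map $w\mapsto f(w,z)$ has countable image, and is constant.

Let $d\ge2$. Varying one coordinate at a time, we may assume $k=1$. The germ
$$A=\{(w,z):f(w,z)=f(a,z)\}$$
is given by $d$ equations in a manifold of dimension $2d$. It contains $\{w=a\}$ and $\{z=o\}$. Suppose $\dim A<2d$. By \ref{adm}(a), $A$ has dimension $d$ and is smooth away from $(a,o)$. A complete intersection of dimension at least $2$ cannot be locally disconnected by removing a point \cite{Ha}. So $A$ is irreducible. This is absurd, as $\{w=a\}$ and $\{z=o\}$ are two of its components. $\Box$
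\epk

\bpk {\bf Definition.} A {\bf triangle} is a weakly special subset of $Y^3$ of dimension $2d$ whose three projections to $Y^2$ are dominant.
\epk

\bpk\label{trivial} {\bf Lemma.} {\em If there is no triangle, then {\rm(T)} holds.}

{\bf Proof.} Let $S\subs Y^k$ be weakly special and meet $Y_0^k$, and take $I$ as in \ref{div}. For $j\notin I$ choose a minimal $J\subs I$ such that $S\to Y^{J\cup\{j\}}$ is not dominant, and let $S'$ be the closure of the image. Each projection of $S'$ which omits one coordinate is a local biholomorphism at a general point. If $|J|\ge2$, we could fix all but three coordinates of such a point, and the component of the fibre through it would be a triangle. So either the $j$th coordinate is constant on $S$, or it is linked to a coordinate $i\in I$ by a correspondence.

By \ref{unif}, a component of $\pi\inv(S)$ therefore lies in the graph $A$ of a map on $\Omega^I$ with components as in (T). Now $A\cap\Omega_0^k$ is a connected closed submanifold of $\Omega_0^k$ of dimension $\dim S$, so it equals this component. As $\Pi^k$ permutes the components transitively, $\pi(A)\cap Y_0^k=S\cap Y_0^k$.

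Conversely, let $A$ be such a graph meeting $\Omega_0^k$. By \ref{adm}(c) it is the graph of an admissible germ near a general point. By \ref{adm}(b), $A\cap\Omega_0^k$ is a component of $\pi\inv(S)$ for a weakly special $S$. $\Box$
\epk

For the next three lemmas fix a triangle $S$. Let $S^\circ$ be the set of smooth points of $S\cap Y_0^3$ at which all three projections to $Y^2$ are locally injective, and so locally biholomorphic. This set is dense in $S$. It is definable, because a projection fails to be locally injective at $s$ exactly when $(s,s)$ is in the closure of the set of pairs of distinct points with the same image.

\bpk\label{local} {\bf Lemma.} {\em There are a point $o\in\Omega_0$, a chart $(\Omega,o)\cong(\C^d,0)$ and a division ring $D\subs\mathrm{End}_\C(\C^d)$ such that the admissible germs $(\Omega^k,0)\to(\Omega,0)$ are exactly the maps $\sum a_iz_i$ with $a_i\in D$.}

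{\bf Proof.} Near a lift $(t_0,o,o')$ of a point of $S^\circ$, the triangle is the graph of an admissible germ $f(t,z)$, invertible in each variable. Compose $f$ with the inverse of $f(t_0,\cdot)$, and then use the value at $z=o$ as the new parameter $t$. This gives an admissible germ $\mu$ at $(o,o)$ with $\mu(t,o)=t$ and $\mu(o,z)=z$.

Let $\Phi(w,z)$ be an admissible germ at $(o,\ldots,o)$ with value $o$. The equation $\mu(\Phi(w,o),\Psi(w,z))=\Phi(w,z)$ defines an admissible germ $\Psi$ with $\Psi(w,o)=o$. By \ref{rigid}, $\Psi(w,z)=\Psi(o,z)=\Phi(o,z)$. Thus
\begin{equation}\label{add}
\Phi(w,z)=\mu(\Phi(w,o),\Phi(o,z)).
\end{equation}
Taking $\Phi=\mu(z,w)$ and $\Phi=\mu(w_1,\mu(w_2,z))$, we find that $\mu$ is commutative and associative. So it is addition in a suitable chart.

Let $D$ be the ring of admissible germs $(\C^d,0)\to(\C^d,0)$. For $a\in D$, equation (\ref{add}) with $\Phi=a(w+z)$ shows that $a$ is additive, hence linear. By \ref{adm}(a) its kernel has dimension $0$ or $d$. So $D$ is a division ring. The case of several variables follows from (\ref{add}) by induction. $\Box$
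\epk

\bpk\label{global} {\bf Lemma.} {\em The chart extends to an isomorphism $\Omega\cong\C^d$, under which $H=D^\times\ltimes\C^d$. The weakly special sets are parametrised by the maps $c+\sum a_iz_i$, $a_i\in D$.}

{\bf Proof.} Small translations are admissible on a fixed neighbourhood of $0$. So a germ which is admissible at a point near $0$, and has value near $0$, is $D$-affine. By \ref{adm}(b) and (c), the stabiliser $H_o$ is therefore $D^\times$. The small translations extend to elements $h_t\in H$, and $t\mapsto h_t$ extends to a homomorphism $\C^d\to H$. Its image $\Theta$ is normalised by $H_o$.

The map $\epsilon(t)=h_t(o)$ is a local biholomorphism of $\C^d$ onto the orbit $O=\Theta o$, which is thus open. If $h\in H$ and $hO$ meets $O$, then $h\in\Theta H_o\Theta$, so $hO=O$. Hence $Ho$ is a disjoint union of open sets of the form $hO$.

The set $\{y:\exists t\ (t,\pi(o),y)\in S^\circ\}$ is definable and infinite, so cofinite in $Y$. By \ref{adm}(b), every point over it lies in $Ho$. So $Ho$ has closed discrete complement. It is therefore connected, and $Ho=O$.

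Let $d\ge2$. Then $O$ is simply connected, so $\epsilon:\C^d\to O$ is an isomorphism. By Hartogs' theorem $\epsilon\inv$ extends to $\Omega$. The identity $\epsilon\circ\epsilon\inv=\mathrm{id}$ persists by continuity, so $O=\Omega$. Let $d=1$. Then $\Omega=\C$, and by \ref{H} the linear part of $h_t$, which is continuous in $t$, equals $1$. Again $\epsilon$ is an isomorphism. In both cases $H=D^\times\ltimes\C^d$.

Near a general point, the preimage of a weakly special set is the graph of an admissible germ. Let $f$ be a non-constant component of this germ, at a point $a$. By \ref{adm}(c), the map $z\mapsto f(a+z)-f(a)$ is admissible at points arbitrarily near $0$. So $f$ is $D$-affine. Conversely, by \ref{local} and \ref{adm}(c), a non-constant $D$-affine map is admissible at a general point near $0$. We conclude as in \ref{trivial}. $\Box$
\epk

We need the following form of the theorem on algebraic addition laws.

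\bpk\label{aat} {\bf Fact} (\cite{BVO}, section 3 and Corollary 5.11). {\em Let $u$ be a holomorphic chart at $0\in\C^d$ such that $u(x+y)$ is algebraic over $\C(u(x),u(y))$. Then there are a discrete subgroup $\Lambda_1\subset\C^d$ and a structure of algebraic group on the Lie group $\C^d/\Lambda_1$ for which $u$ is algebraic.}
\epk

\bpk\label{cover} {\bf Lemma.} {\em The remaining assertions of {\rm(L)} hold.}

{\bf Proof.} If $\gamma\in\Pi$ has linear part $a\ne1$, then $h_t\gamma h_t\inv\gamma\inv$ is the translation by $(1-a)t$, and $1-a$ is invertible. So for $t$ outside a countable set, $\Pi\cap h_t\inv\Pi h_t=\Lambda$. By \ref{H}, $\Lambda$ has finite index in $\Pi$.

The cofinite subset $G'=\Omega_0/\Lambda$ of $G=\C^d/\Lambda$ is a finite unramified cover of $Y_0$. So it is an algebraic variety, on which $q$ is algebraic. The graphs of the maps $c\pm x$ and $c+x+y$ meet the powers of $G'$ in components of preimages of weakly special sets, so they are algebraic. Hence the translates of $G'$ are the charts of an algebraic group structure on $G$.

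Move the origin so that there is a biholomorphic germ $u:(\C^d,0)\to T$ with $\Fp\circ u=\pi$. The triples $(u(x),u(y),u(x+y))$ lie over a weakly special set of dimension $2d$. By \ref{basic}(ii), their Zariski closure has dimension $2d$, and that of $T$ has dimension $d$. So \ref{aat} applies to $d$ suitable coordinates of $u$. We obtain an algebraic group $G_1=\C^d/\Lambda_1$ such that the Zariski closure $C\subs G_1\times\C^{mn}$ of the graph of $u$ has dimension $d$.

We claim that $\Lambda_1\cap\Lambda$ has finite index in $\Lambda_1$. Let $W$ be the irreducible component of
$$\{(z,v)\in\Omega_0\times\U^n:\pi(z)=\Fp(v)\}$$
which contains the graph of $u$. As in \ref{basic}(ii), $\Gamma^n$ permutes the components transitively, so $W\to\Omega_0$ is surjective. The image of $W$ in $G_1\times\C^{mn}$ lies in $C$. Choose $z$ such that $z+\Lambda_1\subs\Omega_0$ and the fibre $C_z$ is finite. Then $\pi(z+\Lambda_1)\subs\Fp(C_z\cap\U^n)$ is finite. Since $[\Pi:\Lambda]<\infty$, the claim follows.

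Replacing $G_1$ by a finite cover, we may assume $\Lambda_1\subs\Lambda$. Let $\phi:G_1\to G$ be the natural map and put $\alpha=u\inv\bmod\Lambda_1$. Then $\Fp=q\circ\phi\circ\alpha$. As $\Fp|_T$ is not algebraic, neither is $\phi$.

It follows that $\Lambda\ne0$, for otherwise $G$ and $G_1$ would be vector groups and $\phi$ would be linear. Since $D^\times$ commensurates $\Lambda$, the space $\Q\Lambda$ is a non-zero vector space over $D$. So $[D:\Q]$ divides the rank of $\Lambda$, which is at most $2d$. $\Box$
\epk

\bpk {\bf Proof of Theorem A.} The algebraic case is \ref{alg}. Otherwise take $\Omega$, $\Pi$ and $H$ from \ref{unif} and \ref{H}. If there is no triangle, (T) holds by \ref{trivial}. If there is one, (L) holds by \ref{global} and \ref{cover}. The cases exclude each other, since (L) provides a triangle and (T) allows none. $\Box$

\medskip
The bound $[D:\Q]\le2d$ is attained by the universal covering of a simple abelian variety with complex multiplication.
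\epk

\section{The geometries which occur}

\bpk\label{tori} {\bf Coverings of abelian varieties by tori.}
Let $\X=V/\Lambda$ be an abelian variety of dimension $d$, and let $\Lambda_1\subs\Lambda$ be generated by a $\C$-basis of $V$. Put $\U=V/\Lambda_1\cong(\C^\times)^d$. The group $\Gamma=\Lambda/\Lambda_1$ acts on $\U$ freely and cocompactly, by multiplications. Choose small closed balls $B_1,\ldots,B_k\subset\U$ whose images cover $\X$. Then
$$\V=\bigcup_i\big(B_i\setminus\Gamma(B_1\cup\ldots\cup B_{i-1})\big)$$
is a relatively compact semi-algebraic fundamental domain. So $\Fp:\U\to\X$ is a special covering.

\medskip
{\bf Lemma.} {\em The weakly special subsets of $\X^n$ are the images of the cosets of those complex subspaces of $V^n$ which are spanned over $\R$ by vectors of $\Lambda^n$ and over $\C$ by vectors of $\Lambda_1^n$.}

{\bf Proof.} Such an image is a translate of an abelian subvariety. Its preimage is a locally finite union of cosets of a subtorus, so it is weakly special.

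Conversely, let $S$ be weakly special and $T'$ a component of $\Fp\inv(S)$. By \ref{basic}(ii), $T'$ is an algebraic subvariety of the torus $\U^n$. Its stabiliser $P$ in $\U^n$ is an algebraic subgroup. It contains the stabiliser of $T'$ in $\Gamma^n$, which acts cocompactly on $T'$. So $T'/P$ is a compact irreducible subvariety of the affine variety $\U^n/P$, that is, a point. Thus $T'$ is a coset of a subtorus with compact image in $\X^n$. $\Box$
\epk

\bpk\label{realise} {\bf Proof of Theorem B.}
We use the familiar device of recovering an algebra as the centraliser of its right multiplications. Let $a_1,\ldots,a_g$ generate $D$ as a $\Q$-algebra. Let $B=\C^g/(\Z^g+\tau\Z^g)$ be an abelian variety with $\mathrm{End}(B)=\Z$, and let $\X$ be the tensor product of $B$ with a lattice in $D$. Thus $\X=V/\Lambda$ is a power of $B$, with
$$V=\C^g\otimes_\Q D,\qquad\Q\Lambda=D^g\oplus\tau D^g.$$
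The abelian subvarieties of $\X$ have tangent spaces $V_M=\C^g\otimes M$, for $\Q$-subspaces $M\subs D$, and $\mathrm{End}(\X)\otimes\Q=\mathrm{End}_\Q(D)$.

Define $\theta(x_1,\ldots,x_g)=(x_1a_1,\ldots,x_ga_g)$ on $D^g$, and extend it $\C$-linearly to $V$. After multiplying the $a_i$ by a small non-zero rational number, we may assume that $1+\tau\theta$ is invertible on $V$. So \ref{tori} applies to
$$\Lambda_1=\Lambda\cap\{x+\tau\theta x:x\in D^g\}.$$

A vector $x+\tau\theta x$ lies in $V_M$ if and only if $x$ and $\theta x$ lie in $M^g$. So $V_M$ is spanned by vectors of $\Lambda_1$ if and only if $\theta M^g\subs M^g$. This says that $M$ is a right ideal, that is, $M=0$ or $M=D$. Hence $\X$ is simple.

The map $\Fp$ has infinite fibres and the graph of addition is a triangle. So $\X$ is of type (L), with $\Omega=V$. By \ref{tori}, its division ring consists of the elements of $\mathrm{End}_\Q(D)$ which preserve $\Q\Lambda_1$. These are the maps which commute with right multiplication by every $a_i$, that is, the left multiplications by elements of $D$. $\Box$
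\epk

\bpk\label{uncount} {\bf Proof of Theorem C(i).}
Take $\U=\X=\V=\C\times\C^\times$, $\Gamma=1$ and
$$\Fp(x,y)=(x+s,\;ye^s),\qquad\mbox{where }s=ye^{-x}.$$
The map preserves $s$, so it is biholomorphic, with inverse $(x-s,ye^{-s})$. It commutes with the algebraic automorphisms $g_t(x,y)=(x+t,e^ty)$, $t\in\C$. So the graphs of the $g_t$ are weakly special.

Suppose $(x,y)$ parametrises a piece of an algebraic curve with algebraic image. Then the field
$$\C(x,y,x+s,ye^s)=\C(x,s,e^x,e^s)$$
has transcendence degree at most $2$. By Ax's theorem \cite{Ax}, $x$ and $s$ are linearly dependent over $\Q$ modulo constants. If $x$ is not constant, then $s\in\C(x)$, and $e^x=y/s$ is algebraic over $\C(x)$. If $x$ is constant, then $s$ is not, and $e^s=ye^s/(se^x)$ is algebraic over $\C(s)$. Both are impossible. So $\X$ is simple.

Suppose $\X$ is of type (L). By \ref{unif}, $\Pi\cong\Z$, so $\Lambda$ has rank $1$. By Chevalley's structure theorem $G\cong\mathbb{G}_a\times\mathbb{G}_m$, and $G_1$ is $\mathbb{G}_a^2$ or $\mathbb{G}_a\times\mathbb{G}_m$. The line $\C\Lambda$ is then tangent to an algebraic subgroup of $G$ and to one of $G_1$. A coset of it gives an algebraic curve with algebraic image under $\Fp$, a contradiction. So $\X$ is of type (T), and $H$ contains lifts of all the $g_t$. $\Box$
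\epk

\bpk {\bf Proof of Theorem C(ii).}
Let $d=1$, and use the notation of the proof of \ref{unif}. The surface formed by $T_Y$ and the centres carries a bounded non-constant holomorphic function. So it is not compact, $\Fp|_T$ has infinite degree, and $\Omega=\HH$. Now apply Theorem A and \ref{H}.

Let $d\ge2$. Since $\Fp$ is unramified, $\pi$ lifts to a map $u:\Omega_0\to T$. It is bounded, so it extends holomorphically to $\Omega$. Liouville's theorem excludes (L). As in \ref{H}, it remains to show that an element $g\in H$ which centralises a subgroup $\Pi'$ of finite index in $\Pi$ lies in $\Pi$.

We use an argument of Lin \cite{Lin}. Let $f$ be a coordinate of $u$. The function
$$\sup_{\gamma\in\Pi'}|f\circ\gamma\circ g-f\circ\gamma|$$
is bounded, continuous, plurisubharmonic and $\Pi'$-invariant. As $\Omega_0/\Pi'$ is an irreducible algebraic variety, this function is a constant $c$. By Montel's theorem some limit $f_\infty$ of functions $f\circ\gamma$ satisfies $|f_\infty\circ g-f_\infty|\le c$, with equality at a point. So $f_\infty\circ g-f_\infty$ is a constant of modulus $c$. Since the functions $f_\infty\circ g^k$ are uniformly bounded, $c=0$. Hence $u\circ g=u$. So $\pi\circ g=\pi$, and $g\in\Pi$. $\Box$
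\epk

\bpk\label{facts} {\bf Facts.} (i) (Nadel \cite{Na}, Frankel \cite{Fr}.) {\em A compact complex manifold with ample canonical bundle has a finite \'etale cover $M_1\times M_2$, where the universal cover $\Omega_1$ of $M_1$ is a bounded symmetric domain or a point, and the universal cover $\Omega_2$ of $M_2$ has discrete automorphism group. The group $\Aut(\Omega_1\times\Omega_2)$ is a Lie group acting properly, with identity component $\Aut^0(\Omega_1)$.}

(ii) (Margulis \cite{Ma}, Chapter IX.) {\em An irreducible lattice in a connected centre-free semisimple Lie group without compact factors is arithmetic if its commensurator is dense.}
\epk

\bpk {\bf Proof of Theorem C(iii).}
Suppose $[H:\Pi]=\infty$. If $d=1$, then $H$ is a non-discrete subgroup of $\Aut(\HH)$ containing the lattice $\Pi$. So it is dense, and \ref{facts}(ii) applies.

Let $d\ge2$ and let $\X$ be projective. We first show that $T$ is smooth. Let $Z$ be its Zariski closure and $\Gamma_T$ its stabiliser. Take a polynomial $f$ which vanishes on $Z^{\rm sing}$ but not on $Z$. The continuous plurisubharmonic function $\sup_{\gamma\in\Gamma_T}|f\circ\gamma|$ descends to the compact space $T/\Gamma_T$, so it is a positive constant. It would vanish at a singular point of $T$.

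Thus $M=T/\Gamma_T$ is a compact manifold in which $Y_0$ is cofinite, and $\Omega$ is its universal cover. Since $T$ is a bounded part of an algebraic variety, all polynomial $d$-forms are square integrable on $T$. So the Bergman metric of $T$ is positive definite, and $K_M$ is ample.

By \ref{facts}(i), the closure of $H$ is a Lie group. It is not discrete, as $\Pi$ is cocompact and of infinite index in $H$. Its identity component $L\le\Aut^0(\Omega_1)$ is normalised by a lattice, so it is normal by Borel's density theorem. Hence $\Omega=\Omega'\times\Omega''$ and $L=\Aut^0(\Omega')$, where $\Omega'$ is a bounded symmetric domain of positive dimension. The group $H\cap L$ is dense in $L$.

An element $h\in H\cap L$ close to a geodesic symmetry of $\Omega'$ is not the identity and has a fixed point $z\in\Omega'$. It fixes $\{z\}\times\Omega''$ pointwise. By \ref{adm}(a) and (c), the fixed set of $h$ has dimension $0$. So $\Omega''$ is a point. Finally, apply \ref{facts}(ii) to the irreducible factors of $\Pi\cap L$. $\Box$
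\epk

\section{Special sets and Schanuel-type conjectures}\label{conj}

\bpk
We recall the definitions of \cite{Z}, section 6. Assume that $\X$ is defined over $\tilde\Q$, the field of algebraic numbers. A weakly special $S$ is {\em strongly special} if it is defined over $\tilde\Q$ and some component of $\Fp\inv(S)$ has Zariski closure defined over $\Q$. The {\em special} sets are generated from these by products, components of intersections and closures of projections. There are countably many of them. For a tuple $u$ in $\U$, the number $d_{\rm spec}(u)$ is the least dimension of a special $S$ such that $u$ lies on a component of $\Fp\inv(S)$ whose Zariski closure is defined over $\tilde\Q$.

Conjecture D asserts that $\trd_\Q(u,\Fp(u))\ge d_{\rm spec}(u)$. Conjecture A asserts that every weakly special set is a fibre of a special set.
\epk

\bpk {\bf Corollary.} {\em For every $d\ge4$ there are a special covering $\Fp:(\C^\times)^d\to E^d$, with $E$ an elliptic curve over $\Q$, and uncountably many points $u$ such that
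$$\trd_\Q(u,\Fp(u))\le3,\qquad d_{\rm spec}(u)=d.$$
So Conjecture D fails by an arbitrarily large amount, even for projective $\X$.}

{\bf Proof.} In \ref{realise} take $g=1$, a number field $D=\Q(a)$ of degree $d$, and $B=E$ without complex multiplication. The vector $1\otimes1+\tau\otimes a\in\Q\Lambda_1$ is tangent to a one-dimensional subtorus $C\subset\U$. It lies in $V_M$ for $M=\Q+\Q a$, so $\Fp(C)$ is contained in an abelian surface. This surface and $C$ are defined over $\tilde\Q$. Hence $\trd_\Q(u,\Fp(u))\le3$ for $u\in C$. Since $\X$ is simple, $d_{\rm spec}(u)=d$ whenever $u$ is not algebraic. $\Box$
\epk

\bpk {\bf Corollary.} {\em For the covering of {\rm\ref{uncount}}, no countable family of weakly special sets has all weakly special sets among its fibres. So Conjecture A is false.}

{\bf Proof.} By (T), a weakly special $S\subs\X^{2+k}$ is, up to the order of coordinates, a product of points and of blocks whose projections to single coordinates have finite fibres. Suppose the graph of $g_t$ is a fibre of $S$ over $\X^k$. Then neither of the first two coordinates shares a block with one of the last $k$. So all non-empty fibres of $S$ are equal, and $S$ accounts for only one value of $t\in\C$. $\Box$
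\epk

\bpk {\bf Remark.} The other conjectures of \cite{Z}, section 6, fail for more elementary reasons.

Conjecture B says that special points are Zariski dense in special sets, and Conjecture AB is equivalent to A and B together. Take $\Fp(z)=ce^z$ on $\C$, with $c\notin\tilde\Q\cdot e^{\Q}$. The weakly special sets are the cosets of tori. On a strongly special set, a defining equation $\sum m_iz_i=r$ with $m_i\in\Z$ and $r\in\Q$ makes $c^{\sum m_i}e^r$ algebraic. This forces $\sum m_i=0$. So the strongly special sets, and hence all special sets, are invariant under the diagonal action of $\C^\times$. In particular there are no special points.

Conjecture Z-P implies that a curve in a surface $\X$ which contains infinitely many special points is special. Take $\Fp(x,w)=(x,e^w)$ on $\C^2$. The point $(1,1)$ and the graphs of the maps $(x,y)\mapsto(x^k,y^k)$ are strongly special. So $(\zeta,\zeta)$ is special for every root of unity $\zeta$. But the curve $x=y$ is not even weakly special, since its preimage is $x=e^w$.
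\epk

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.
\bibitem{BVO} E. Baro, J. de Vicente and M. Otero, Locally $\C$-Nash groups, arXiv:1707.08171.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo, A differential approach to Ax-Schanuel, I, arXiv:2102.03384.
\bibitem{CFN} G. Casale, J. Freitag and J. Nagloo, Ax-Lindemann-Weierstrass with derivatives and the genus 0 Fuchsian groups, arXiv:1811.06583.
\bibitem{Ca} B. Castle, Restricted trichotomy in characteristic zero, arXiv:2209.00730.
\bibitem{Fr} S. Frankel, Locally symmetric and rigid factors for complex manifolds via harmonic maps, Ann. of Math. 141 (1995), 285--300.
\bibitem{Ha} R. Hartshorne, Complete intersections and connectedness, Amer. J. Math. 84 (1962), 497--508.
\bibitem{HP} E. Hrushovski and A. Pillay, Groups definable in local fields and pseudo-finite fields, Israel J. Math. 85 (1994), 203--262.
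\bibitem{HZ} E. Hrushovski and B. Zilber, Zariski geometries, J. Amer. Math. Soc. 9 (1996), 1--56.
\bibitem{Lin} V. Ya. Lin, Liouville coverings of complex spaces, and amenable groups, Math. USSR Sb. 60 (1988), 197--216.
\bibitem{Ma} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{MP} R. Moosa and A. Pillay, $\aleph_0$-categorical strongly minimal compact complex manifolds, arXiv:1007.0731.
\bibitem{Na} A. Nadel, Semisimplicity of the group of biholomorphisms of the universal covering of a compact complex manifold with ample canonical bundle, Ann. of Math. 132 (1990), 193--211.
\bibitem{PS} A. Pillay and T. Scanlon, Meromorphic groups, arXiv:math/0005023.
\bibitem{UY} E. Ullmo and A. Yafaev, A characterisation of special subvarieties, Mathematika 57 (2011), 263--273.
\bibitem{Z} B. Zilber, Model theory of special subvarieties and Schanuel-type conjectures, arXiv preprint, January 2015.
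\end{thebibliography}

\end{document}
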